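\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\A}{\mathcal A}
\newcommand*{\D}{\mathcal D}
\newcommand*{\K}{\mathcal K}
\newcommand*{\G}{\mathcal G}
\newcommand*{\hils}{\mathcal H}
\newcommand*{\N}{\mathbb N}
\newcommand*{\sbe}{\subseteq}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}
\title{Untwisting Fell bundles over inverse semigroups}
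\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every saturated Fell bundle over an inverse semigroup is Morita equivalent to a twisted action in the sense of Buss and Exel, with no regularity or countability hypothesis, and we study how far the twist can then be simplified. A separable bundle is Morita equivalent to one of Sieben's twisted actions if and only if it has a \emph{closed kernel}, a noncommutative form of descent to a Hausdorff quotient. When the isotropy groups are amenable, the same condition characterizes the bundles that are Morita equivalent to untwisted actions.

An example based on property (T) shows that amenability cannot be dropped. We also prove that the Packer--Raeburn stabilization trick holds for all saturated bundles over a given inverse semigroup exactly when that semigroup is $E$-unitary.
\end{abstract}

\maketitle
\tableofcontents

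\section{Introduction}

In \cite{BE} Buss and Exel defined twisted actions of an inverse semigroup $S$ and proved that they describe the saturated Fell bundles over $S$ that are \emph{regular}, meaning that every fiber has a unitary multiplier. Their actions include Sieben's twisted actions \cite{Sieben}, for which the cocycle $\omega(s,t)$ is trivial whenever $s$ or $t$ is idempotent, and these in turn include the untwisted actions. We thus have three classes of Fell bundles:
\[
\text{untwisted actions}\ \sbe\ \text{Sieben's twisted actions}\ \sbe\ \text{twisted actions}.
\]
Our aim is to find out which saturated bundles belong to each class up to Morita equivalence.

For groups there is nothing to distinguish, because of the stabilization trick of Packer and Raeburn \cite{PR}. The trick extends to Fell bundles over Hausdorff groupoids, by work of Kumjian \cite{Kumjian}, Buss, Meyer and Zhu \cite{BMZ}, and Ionescu, Kumjian, Sims and Williams \cite{IKSW}. For such groupoids the regularity criterion of \cite{BE} also has a recent counterpart \cite[Theorem~3.34]{BHM}. Inverse semigroups, however, also model non-Hausdorff groupoids, and Buss and Meyer \cite[Section~7]{BM} proved that the trick fails there: the bundle describing the translation action of a non-Hausdorff \'etale groupoid on its arrow space is not equivalent to an action by automorphisms. To our knowledge no criterion has been available that separates the bundles which can be untwisted from those which cannot.

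We begin by removing regularity from the theorem of Buss and Exel: \emph{every} saturated Fell bundle is Morita equivalent to a twisted action (Theorem~\ref{theo:twisted}). For separable bundles this follows from \cite[Corollary~4.17]{BE} by tensoring with the compact operators. That method fails in general, and we replace it by a short direct argument.

Most of the article concerns the two smaller classes. They are governed by the existence of a \emph{closed kernel} (Definition~\ref{def:kernel}). The model for this notion is a twist $\Sigma$ over a non-Hausdorff groupoid, together with a closed normal subgroupoid of $\Sigma$ that meets the circle fibers over the units trivially. For a separable saturated bundle $\A$ with unit fiber $B$ we prove the following.
\begin{enumerate}[(1)]
\item $\A$ is Morita equivalent to one of Sieben's twisted actions if and only if it has a closed kernel (Theorem~\ref{theo:Sieben}).
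\item If the isotropy groups of the groupoid of germs $\Prim(B)\rtimes S$ are amenable, then $\A$ is Morita equivalent to an untwisted action if and only if it has a closed kernel (Corollary~\ref{cor:untwist}).
\end{enumerate}
In (2) the groupoid itself need not be amenable. In fact only certain subgroups of the isotropy groups, which record the failure of the Hausdorff property, have to be amenable (Theorem~\ref{theo:untwist}).

One would like (2) to hold with no amenability at all, or equivalently, to have a stabilization trick for all separable twisted actions in Sieben's sense. This is false: Theorem~\ref{theo:T} gives a counterexample on $C[-1,1]$. Finally, the inverse semigroups over which every saturated bundle can be untwisted are precisely the $E$-unitary ones (Theorem~\ref{theo:Eunitary}). In particular the three classes remain distinct up to Morita equivalence. We do not obtain an intrinsic criterion for untwisting an individual bundle when the subgroups just mentioned are nonamenable, and we use separability for the sufficiency of the condition in (1) and~(2).

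Several of our tools are borrowed. The map $\Phi$ of Section~\ref{sec:kernels} is a variant of the weak conditional expectation of Buss, Exel and Meyer \cite{BEM}. Passing from an equivariant Hilbert module to an action is the method of \cite{Kumjian,IKSW}. Section~\ref{sec:approx} combines the iteration in Michael's selection theorem with Day's convexity argument, and Section~\ref{sec:Sieben} uses the proof of Kasparov's stabilization theorem by Mingo and Phillips \cite{MP}. The use of property (T) against projective representations comes from Nicoara, Popa and Sasyk \cite{NPS}; see also \cite{ISW}.

\section{Morita equivalence and regularity}

In this section we fix our notation and prove that regularity can always be arranged by a Morita equivalence.

Throughout, $S$ is a unital inverse semigroup with idempotent semilattice $E$, and $\A=\{\A_s\}_{s\in S}$ is a saturated Fell bundle with unit fiber $B=\A_1$. If $S$ has no unit, we adjoin one, whose fiber is the $C^*$-algebra of $\A|_E$. We call $\A$ \emph{separable} if $S$ is countable and all fibers are separable. Products of spaces denote closed linear spans, and $\D_s\defeq\A_s\A_s^*=\A_{ss^*}$.

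As in \cite[Section~3]{BE}, we view the fibers as subspaces of $C^*(\A)$, so that $\A_s\sbe\A_t$ for $s\le t$. We let $C^*(\A)$ act on its universal Hilbert space $\hils$. The weak closure $\A_s''$ of $\A_s$ is then its bidual. We write $Z$ for the center of $B''$, and $1_e\in Z$ for the unit of $\A_e''$ when $e\in E$. For $t\in S$ there is a unique normal $^*$-homomorphism $\theta_t\colon Z\to Z1_{tt^*}$ with
\[
az=\theta_t(z)a,\qquad za=a\,\theta_{t^*}(z)\qquad(a\in\A_t'',\ z\in Z).
\]
It satisfies $\theta_t(1_e)=1_{tet^*}$. We shall use Kaplansky's density theorem for ternary rings of operators, which follows from the usual one applied to the linking algebra: the unit ball of such a ring is $^*$-strongly dense in the unit ball of its weak closure.

An \emph{implementing family} for $\A$ is a family of unitary multipliers $u_s$ of $\A_s$ with $u_e=1_e$ for $e\in E$. We call it \emph{coherent} if $u_s=u_t1_{s^*s}$ whenever $s\le t$, or equivalently if $u_{es}=1_eu_s$ for all $e\in E$ and $s\in S$. We call it \emph{multiplicative} if $u_su_t=u_{st}$ for all $s,t$. By \cite[Corollary~4.16]{BE}, the formulas
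\[
\beta_s(b)=u_sbu_s^*,\qquad \omega(s,t)=u_su_tu_{st}^*
\]
give a bijection, up to isomorphism, between saturated bundles with an implementing family and twisted actions. By \cite[Proposition~5.5]{BE}, Sieben's twisted actions correspond to the coherent families. Untwisted actions correspond to the multiplicative families.

Let $X$ be a full Hilbert $B$-module. We regard its elements as operators from $\hils$ to $\hils_X\defeq X\otimes_B\hils$, so that $\langle x,y\rangle=x^*y$ and $X\A_s\cong X\otimes_B\A_s$. The spaces
\[
\A^X_s\defeq X\A_sX^*
\]
form a saturated Fell bundle $\A^X$ on $\hils_X$ with unit fiber $\K(X)$. The bundles \emph{Morita equivalent} to $\A$ are those isomorphic to some $\A^X$. For $X=\ell^2(B)$ we get the stabilization $\A\otimes\K$. A unitary multiplier of $\A_s^X$ is the same as a unitary operator of Hilbert $B$-modules $X\D_{s^*}\to X\A_s$, viewed as a partial isometry on $\hils_X$.

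\begin{theorem}\label{theo:twisted}
Every saturated Fell bundle over an inverse semigroup is Morita equivalent to the bundle of a twisted action.
\end{theorem}
\begin{proof}
Let $I$ be an infinite set with $|I|\ge|S|$, and put $X\defeq\bigoplus_{(t,i)\in S\times I}\A_t$. This module is full because $B$ is one of its summands. Saturation gives
\[
X\A_s=\bigoplus_{(t,i)}\A_{ts},\qquad X\D_{s^*}=\bigoplus_{(t,i)}\A_{ts^*s}.
\]
The maps $(t,i)\mapsto ts$ and $(t,i)\mapsto ts^*s$ have the same range $Ss=Ss^*s$, and all their nonempty fibers have cardinality $|I|$. So both modules are isomorphic to $\bigoplus_{(r,i)\in Ss\times I}\A_r$. Choose any unitary $u_s$ between them, taking the identity when $s$ is idempotent. This is an implementing family for $\A^X$.
\end{proof}

\begin{remark}
One cannot always take $X=\ell^2(B)$. There are Morita equivalent $C^*$-algebras that are not stably isomorphic \cite{BGR}. An imprimitivity bimodule between them defines a bundle $\A$ as in \cite[Example~3.5]{BE}, and $\A\otimes\K$ is not regular. Note also that every Fell bundle has a saturated refinement with the same cross-sectional algebras \cite[Theorem~8.4 and Proposition~8.6]{BE}. Theorem~\ref{theo:twisted} applies to that refinement, with no need for local regularity.
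\end{remark}

\begin{definition}
A Hilbert $B$-module $X$ is \emph{equivariant} if it is equipped with bilinear maps $X\times\A_s\to X$, $(x,a)\mapsto x\cdot a$, which are compatible with the inclusions $\A_s\sbe\A_t$, give the module structure for $s=1$, and satisfy $(x\cdot a)\cdot b=x\cdot(ab)$ for all $a,b\in\A$, as well as
\[
\langle x\cdot a,y\cdot b\rangle=a^*\langle x,y\rangle b\qquad(a,b\in\A_s).
\]
\end{definition}

\begin{lemma}\label{lem:equivariant}
Let $X$ be a full Hilbert $B$-module. Then $\A^X$ has a multiplicative implementing family if and only if $X$ can be made equivariant.
\end{lemma}
\begin{proof}
Given a multiplicative family, put $x\cdot a\defeq u_s^*xa$ for $a\in\A_s$. Conversely, let $X$ be equivariant. Then $xa\mapsto x\cdot a$ defines an isometry $U_s\colon X\A_s\to X\D_{s^*}$. It is onto because its range contains $(X\cdot\A_{s^*})\cdot\A_s$. Put $u_s\defeq U_s^*$, so that $u_e=1_e$. Both $u_su_t$ and $u_{st}$ are unitary multipliers of $\A^X_{st}$. Their adjoints send $xab$ to $x\cdot(ab)$ for $a\in\A_s$ and $b\in\A_t$, so they coincide.
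\end{proof}

\section{Closed kernels}\label{sec:kernels}

We now introduce our invariant and show that every bundle equivalent to one of Sieben's twisted actions possesses it. No separability is needed here.

A projection $q\in Z$ is \emph{closed} if $1-q$ is the support projection of an ideal of $B$. Every projection $y\in Z$ lies below a smallest closed projection $\bar y\in Z$, the complement of the support of $\{b\in B:by=0\}$.

\begin{definition}\label{def:kernel}
A \emph{closed kernel} for $\A$ is a family of partial isometries $n_s\in\A_s''$ commuting with $B$ such that, with $z_s\defeq n_s^*n_s\in Z$, the following hold for all $s,t\in S$:
\begin{enumerate}[(i)]
\item $n_e=1_e$ for $e\in E$;
\item $n_sn_t=z_sn_{st}$;
\item $an_s=n_{tst^*}a$ for $a\in\A_t$;
\item there is a closed projection $q_s\in Z$ with $z_s=q_s1_{s^*s}$ and $n_s^*\A_s\sbe Bq_s$.
\end{enumerate}
\end{definition}

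Thus $n_s$ identifies $\A_s$ with the trivial bimodule over a relatively closed part of its domain. These identifications extend the tautological ones over the idempotents below $s$, and they respect products and conjugation.

\begin{example}
Let $\Sigma$ be a twist over an \'etale groupoid $\G$, not necessarily Hausdorff, and let $\A$ consist of the spaces of sections of the associated line bundle over open bisections. Let $N\sbe\Sigma$ be a closed normal subgroupoid, contained in the isotropy, with $N\cap(\mathbb T\times\G^{(0)})=\G^{(0)}$. Over a bisection $s$, the set $N$ is the graph of a continuous unitary section defined on a relatively closed subset of $s$. Extending these sections by zero gives a closed kernel. If $\G$ is Hausdorff one may take $N=\G^{(0)}$.
\end{example}

Fix a closed kernel. Since $n_s$ commutes with the central projections $n_s^*n_s$ and $n_sn_s^*$, these are equal. Axioms (i) and (ii) give $n_{es}=1_en_s$, hence also $n_{se}=n_s1_e$, for $e\in E$. They also give $n_sn_{s^*}=z_s$ and $n_{s^*}n_s=z_{s^*}$. Together with (iii) this yields
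\begin{equation}\label{eq:basic}
n_{s^*}=n_s^*,\qquad z_sz_t\le z_{st},\qquad \theta_t(z_s)=z_{tst^*},\qquad n_sa=an_{t^*st}\quad(a\in\A_t'').
\end{equation}
In particular $n_s$ and $n_s^*$ commute with $\A_s''$. The projections $[s,t]\defeq z_{s^*t}$ satisfy
\[
[s,s]=1_{s^*s},\qquad [s,t]=[t,s]\le[s,s],\qquad [r,s][s,t]\le[r,t].
\]
For a finite set $F\sbe S$, a \emph{cell} is an atom $y$ of the unital Boolean algebra generated by the $[s,t]$ with $s,t\in F$. The condition $y\le[s,t]$ is an equivalence relation on $\{s\in F:y\le[s,s]\}$, whose classes we call the \emph{classes of $y$}.

Let $M$ be the $^*$-algebra of finite formal sums $\bigoplus_s\A_s''$, and let $M_0\defeq\bigoplus_s\A_s\sbe M$. Define a linear map $\Phi\colon M\to B''$, and elements $\hat a_r\in\A_r''$ for $r\in S$, by
\[
\Phi(a)\defeq n_s^*a,\qquad \hat a_r\defeq n_{rs^*}a=an_{s^*r}\qquad(a\in\A_s'').
\]
The map $\Phi$ is $B''$-bilinear, $^*$-preserving, and weak$^*$ continuous on each summand. Its value does not change if $a\in\A_s''$ is regarded as an element of $\A_t''$ with $s\le t$.

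\begin{lemma}\label{lem:Phi}
For $\xi,\eta\in M$ and $r,s,t\in S$ we have:
\begin{enumerate}[(i)]
\item $\Phi(a^*\xi b)=a^*\Phi(\xi)b$ for $a,b\in\A_t''$;
\item $\Phi(\xi n_t\eta)=\Phi(\xi z_t\eta)$;
\item $(\hat a_r)^*\hat b_r=[r,s]\,\Phi(a^*b)$ for $a\in\A_s''$ and $b\in\A_t''$;
\item $\Phi(\xi^*\xi)\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\xi\in\A_s''$, (i) follows from $an_{t^*st}=n_sa$. For $x\in\A_r''$ we have
\[
\Phi(n_tx)=(n_{t^*}n_{tr})^*x=z_tn_{t^*tr}^*x=\Phi(z_tx).
\]
This gives (ii), because for $\xi\in\A_s''$ we have $\xi n_t=n_{sts^*}\xi$ and $\xi z_t=z_{sts^*}\xi$. For (iii), we compute
\[
a^*n_{sr^*}n_{rt^*}b=a^*z_{sr^*}n_{st^*}b=z_{r^*s}\,n_{t^*s}\,a^*b .
\]
Finally, let $\xi=\sum_{s\in F}a^s$ with $a^s\in\A_s''$, and let $y$ be a cell for $F$. Choose an element $r(C)$ in each class $C$ of $y$. By (iii), $y\Phi(\xi^*\xi)=y\sum_Cx_C^*x_C$, where $x_C=\sum_{s\in C}(\widehat{a^s})_{r(C)}$.
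\end{proof}

\begin{proposition}\label{prop:necessary}
If $\A$ is Morita equivalent to one of Sieben's twisted actions, then $\A$ has a closed kernel.
\end{proposition}
\begin{proof}
Suppose first that $\A$ itself has a coherent implementing family $u$. For $n$ in the commutant $B'$ put $\theta_r(n)\defeq u_rnu_r^*$. This extends $\theta_r$ to a $^*$-homomorphism $B'\to B'$ with $an=\theta_r(n)a$ for $a\in\A_r$, and $\theta_r\theta_t=\theta_{rt}$.

Call a partial isometry $n\in\A_s''\cap B'$ \emph{$s$-neutral} if
\[
nu_t=nn^*u_{st}\qquad\text{for all }t\in S.
\]
Call it \emph{$s$-admissible} if $\theta_r(n)$ is $rsr^*$-neutral for every $r\in S$. By coherence, $1_e$ is $e$-neutral, and an $s$-neutral element is $s'$-neutral for all $s'\ge s$. If $n$ is $s$-neutral and $m$ is $t$-neutral, then $nm$ is clearly $st$-neutral. Moreover $n^*$ is $s^*$-neutral, because $nu_{s^*t}=nn^*u_{ss^*t}=nn^*u_t$. The same four statements follow for admissible elements. Also, $\theta_t$ maps $s$-admissible elements to $tst^*$-admissible ones.

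Taking $r=t=1$ shows that every $s$-admissible element has the form $u_sz$ with a projection $z\le1_{s^*s}$ in $Z$. We determine which $z$ occur. First, $u_sz$ commutes with $B$ if and only if $z$ annihilates
\begin{equation}\label{eq:set1}
\{\beta_s(b)-b:b\in\D_{s^*}\}.
\end{equation}
Necessity is clear. Conversely, if $z$ annihilates this set, then $z\beta_s(b)=zb$ for all $b\in\D_{s^*}''$. The choices $b=z$ and $b=\theta_{s^*}(z)$ give $\theta_s(z)=z$, and then $u_szb=z\beta_s(b1_{s^*s})u_s=bu_sz$ for $b\in B$.

Given this, $u_sz$ is $s$-admissible if and only if $\theta_r(z)v_{r,t}=0$ for all $r,t$, where
\[
v_{r,t}\defeq u_ru_su_r^*u_t-u_{rsr^*t}.
\]
The element $v_{r,t}$ is a multiplier of $\A_{rsr^*t}$. So the condition says that $z$ annihilates the sets
\begin{equation}\label{eq:set2}
u_r^*\,v_{r,t}\,\A_{rsr^*t}^*\,u_r\sbe\D_{r^*}.
\end{equation}
Let $1-q_s$ be the support of the ideal of $B$ generated by \eqref{eq:set1} and \eqref{eq:set2}. We have shown that the $s$-admissible elements are exactly the central cut-downs of $n_s\defeq u_sq_s1_{s^*s}$.

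Axiom (iv) holds since $n_s^*\A_s=q_s\D_{s^*}$, and (i) holds since $1_e$ is $e$-admissible. As $n_sn_t$ is $st$-admissible, $n_sn_t=z_sz_tn_{st}$. As $n_s^*n_{st}$ is $t$-admissible, $z_sz_{st}\le z_t$. This proves (ii). Next, $\theta_t(n_s)$ is a cut-down of $n_{tst^*}$, and $\theta_{t^*}(n_{tst^*})$ is a cut-down of $n_s$. Applying $\theta_t$ to the second statement gives $\theta_t(n_s)=n_{tst^*}$, which is (iii).

In general, the coherent family belongs to some $\A^X$. The argument above uses only operators on a Hilbert space. Applied on $\hils_X$, it gives elements $n_s'$ in the weak closure of $\A^X_s$ that commute with $\K(X)$ and satisfy (i)--(iv) for $\A^X$. The map $T\mapsto1\otimes T$ is a $^*$-isomorphism from $B'$ onto $\K(X)'$ with $(1\otimes T)x=xT$ for $x\in X$, and it matches the supports of corresponding ideals \cite{Rieffel}. Write $n_s'=1\otimes n_s$. Then $n_sx^*y=x^*n_s'y\in\A_s''$ for $x,y\in X$, so $n_s\in\A_s''$ by fullness. Axioms (i) and (ii) transfer at once. Axiom (iii) follows by multiplying on the left by $x$ and on the right by $y^*$. Axiom (iv) follows from $\A_s=X^*\A_s^XX$.
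\end{proof}

\section{Successive approximation}\label{sec:approx}

A closed kernel provides objects with values in biduals, whereas we need objects with values in the bundle. The two lemmas of this section bridge the gap. The first explains the role of closedness.

\begin{lemma}\label{lem:Mazur}
Let $q\in Z$ be a closed projection and let $(x_\lambda)$ be a net in $\A_s$. If $x_\lambda q\to0$ weak$^*$ in $\A_s''$, then $x_\lambda q\to0$ weakly in the Banach space $\A_sq$.
\end{lemma}
\begin{proof}
Let $J$ be the ideal with support $1-q$, so that $\A_sq\cong\A_s/\A_sJ$. Let $f$ be a bounded functional on $\A_sq$. The functional $g(x)\defeq f(xq)$ on $\A_s$ vanishes on $\A_sJ$. Its normal extension therefore vanishes on $\A_s''(1-q)$, and $f(x_\lambda q)=g(x_\lambda)=g(x_\lambda q)\to0$.
\end{proof}

We shall apply this to finitely many nets on one directed set. By Mazur's theorem, passing to common convex combinations of their tails makes all of them converge to zero in norm. If the same convex combinations are applied to other nets, their weak$^*$ limits and any convex constraints on them are preserved.

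Let $V$ be a convex set, let $W_1,W_2,\dots$ be Banach spaces, and let $\ell_j\colon V\to W_j''$ be affine maps. For $m\in\N$ and $\eps>0$ put
\[
G(m,\eps)\defeq\Bigl\{x\in W_1\times\dots\times W_m:\ \max_{j\le m}\|x_j-\ell_j(v)\|\le\eps\text{ for some }v\in V\Bigr\}.
\]

\begin{lemma}\label{lem:iteration}
Suppose that $(\ell_j(v))_{j\le m}$ lies in the weak$^*$ closure of $G(m,\eps)$ for all $v\in V$, $m\in\N$ and $\eps>0$. Let $v_1\in V$ satisfy $\ell_1(v_1)\in W_1$, and let $\delta>0$. Then there is a sequence $(v_k)$ in $V$ such that, for every $j$, $\ell_j(v_k)$ converges in norm to some $x_j\in W_j$, and $\|x_1-\ell_1(v_1)\|\le\delta$.
\end{lemma}
\begin{proof}
Put $\eps_k\defeq2^{-k-1}\delta$ and $x^1\defeq\ell_1(v_1)$. Suppose we have $x^k\in G(k,\eps_k)$, with witness $v_k$. We claim that some $x^{k+1}\in G(k+1,\eps_{k+1})$ satisfies $\max_{j\le k}\|x_j^{k+1}-x_j^k\|<2\eps_k$.

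The set $G(k+1,\eps_{k+1})$ is convex. If the claim failed, the Hahn--Banach theorem would give a functional $f$ of norm one on $W_1\times\dots\times W_k$ with $\operatorname{Re}f\bigl((x_j-x_j^k)_{j\le k}\bigr)\ge2\eps_k$ for all $x$ in this set. The inequality would pass to the weak$^*$ closure, contradicting $\|\ell_j(v_k)-x_j^k\|\le\eps_k$ for $j\le k$.

Let $v_{k+1}$ be a witness for $x^{k+1}$ and continue. Each sequence $(x_j^k)_{k\ge j}$ is Cauchy, and its limit $x_j$ has the required properties.
\end{proof}

\section{Relation to Sieben's twisted actions}\label{sec:Sieben}

In this section we prove the converse of Proposition~\ref{prop:necessary} for separable bundles. The main step is a kind of Urysohn lemma.

Fix a closed kernel. A \emph{section} is a family of contractions $c_s\in\A_s''$ with $n_sc_t=z_sc_{st}$ for all $s,t\in S$. Taking $s$ idempotent shows that $c_r=1_{rr^*}c_t=c_t1_{r^*r}$ whenever $r\le t$. For a contraction $a\in\A_s''$, the family $\hat a$ is a section with $\hat a_s=a$. Every section satisfies
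\begin{equation}\label{eq:section}
(\widehat{c_t})_r=n_{rt^*}c_t=z_{rt^*}c_r1_{t^*t}=c_r[r,t].
\end{equation}
We call $c$ \emph{continuous} if $c_s\D_{s^*}\sbe\A_s$ and $\D_sc_s\sbe\A_s$ for all $s$.

\begin{lemma}\label{lem:glue}
Let $y$ be a cell for a finite set $F\sbe S$ and let $C$ be a class of $y$. Let $L_{y,C}\sbe\bigoplus_{s\in C}\A_s''$ be the closed linear span of the tuples $(\hat a_s\bar y)_{s\in C}$ with $a\in\A_t$ and $t\in C$, for the supremum norm. Then:
\begin{enumerate}[(i)]
\item $\xi_s\D_{s^*}$ and $\D_s\xi_s$ lie in $\A_s\bar y$ for all $\xi\in L_{y,C}$ and $s\in C$;
\item for every section $c$, the tuple $(c_s\bar y)_{s\in C}$ is a weak$^*$ limit of contractions in $L_{y,C}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s,t\in C$. Since $y\le[s,t]\le q_{s^*t}$, we have $\bar y\le q_{s^*t}$. Hence
\begin{equation}\label{eq:glue1}
\Phi(\A_s^*\A_t)\bar y\sbe B\bar y.
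\end{equation}
Let $J$ be the ideal with support $1-q_{ts^*}$. For $a\in\A_s$ we have $ay=a[s,t]y=z_{ts^*}ay$, so $Jay=0$. Thus $y$ annihilates $a^*Ja\sbe B$, and so does $\bar y$. This proves the first identity in
\begin{equation}\label{eq:glue2}
q_{ts^*}a\bar y=a\bar y\quad(a\in\A_s),\qquad \bar y\,[s,s][t,t]=\bar y\,[s,t].
\end{equation}
The second follows from it, because $q_{ts^*}a[t,t]=z_{ts^*}a=a[s,t]$ for $a\in\A_s$.

Now let $a\in\A_t$ and $a',a''\in\A_s$. By axiom (iv), $n_{st^*}aa'^*=bq_{ts^*}$ for some $b\in B$. So $\hat a_sa'^*a''\bar y=ba''\bar y$ by \eqref{eq:glue2}. Also $a''a'^*\hat a_s\bar y=a''\Phi(a'^*a)\bar y\in\A_s\bar y$ by Lemma~\ref{lem:Phi}(iii) and \eqref{eq:glue1}. This proves (i).

For $a\in\A_t$, $a'\in\A_{t'}$ and $a''\in\A_{t''}$ with $t,t',t''\in C$, we get
\[
\hat a_s(\widehat{a'}_s)^*\widehat{a''}_s\,\bar y=\hat a_s[s,t']\Phi(a'^*a'')\bar y=\hat a_s\Phi(a'^*a'')\bar y\qquad(s\in C)
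\]
from Lemma~\ref{lem:Phi}(iii) and \eqref{eq:glue2}. By \eqref{eq:glue1} the right-hand side is $(\widehat{ab})_s\bar y$ for some $b\in B$ independent of $s$. Hence $L_{y,C}$ is a ternary ring of operators.

Choose orthogonal central projections $y_t\le\bar y[t,t]$, $t\in C$, whose sum is $\bar y\bigvee_{t\in C}[t,t]$. For a section $c$, equations \eqref{eq:section} and \eqref{eq:glue2} give
\[
c_s\bar y=\sum_{t\in C}c_s[s,t]y_t=\sum_{t\in C}(\widehat{c_ty_t})_s\,\bar y\qquad(s\in C).
\]
So $(c_s\bar y)_{s\in C}$ is a contraction in the weak closure of $L_{y,C}$, and Kaplansky's theorem gives (ii).
\end{proof}

\begin{proposition}\label{prop:Urysohn}
Suppose that $\A$ is separable and has a closed kernel. Then there are continuous sections $c^1,c^2,\dots$ such that, for every $s$, each of the sets $\bigcup_kc^k_s\D_{s^*}$ and $\bigcup_k\D_sc^k_s$ spans a dense subspace of $\A_s$.
\end{proposition}
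\begin{proof}
Let $V$ be the set of sections. It is convex, and compact in the product of the weak$^*$ topologies. A \emph{test} is a map $V\to\A_s''$ of the form $c\mapsto c_sb$ with $b\in\D_{s^*}$, or $c\mapsto bc_s$ with $b\in\D_s$. We check the hypothesis of Lemma~\ref{lem:iteration} for tests $\ell_1,\dots,\ell_m$, located at $s_1,\dots,s_m$, and a section $c$.

Put $F=\{s_1,\dots,s_m\}$. Choose nets $x_j^\lambda\in\A_{s_j}$ converging weak$^*$ to $\ell_j(c)$. For each cell $y$ and each class $C$ of $y$, choose contractions $\xi^{y,C,\lambda}\in L_{y,C}$ converging weak$^*$ to $(c_s\bar y)_{s\in C}$. If $s_j\in C$, the formula defining $\ell_j$ applies to $\xi^{y,C,\lambda}$, and
\begin{equation}\label{eq:defect}
\ell_j(\xi^{y,C,\lambda})-x_j^\lambda\bar y
\end{equation}
is a weak$^*$ null net in $\A_{s_j}\bar y$ by Lemma~\ref{lem:glue}. By Lemma~\ref{lem:Mazur} we may assume that all the nets \eqref{eq:defect} tend to zero in norm.

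Choose $r=r(y,C)\in C$ and put
\[
a^{y,C,\lambda}\defeq\xi_r^{y,C,\lambda}y\in\A_r'',\qquad c^\lambda\defeq\sum_{y,C}\widehat{a^{y,C,\lambda}}.
\]
At any $s\in S$ the summands have right supports below the orthogonal central projections $y[r(y,C),s]$. So $c^\lambda$ is a section. Elements of $L_{y,C}$ inherit the relations \eqref{eq:section} for indices in $C$, and hence $c_s^\lambda y=\xi_s^{y,C,\lambda}y$ for $s\in C$. If $s\in F$ lies in no class of $y$, then $\A_s''y=0$. Therefore $\|\ell_j(c^\lambda)-x_j^\lambda\|\to0$ for all $j\le m$. Thus $(x_j^\lambda)_j$ eventually lies in $G(m,\eps)$, as required.

Now fix a contraction $a\in\A_s$, an element $b\in\D_{s^*}$, and $\delta>0$. Apply Lemma~\ref{lem:iteration} with $v_1=\hat a$ and $\ell_1(c)=c_sb$. For the remaining $\ell_j$ take the tests of both kinds, at all elements of $S$, with coefficients in countable dense sets. Any cluster point $c\in V$ of the resulting sequence is a continuous section with $\|c_sb-ab\|\le\delta$. In the same way we can approximate $ba$ by $bc_s$ for $b\in\D_s$. Countably many choices of $s,a,b,\delta$ give the result.
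\end{proof}

\begin{theorem}\label{theo:Sieben}
For a separable saturated Fell bundle $\A$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\A$ is Morita equivalent to one of Sieben's twisted actions;
\item $\A\otimes\K$ is isomorphic to the bundle of one of Sieben's twisted actions;
\item $\A$ has a closed kernel.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:necessary}, only (c)$\Rightarrow$(b) needs proof. Put $X=\ell^2(B)$ and
\[
Y_s\defeq X\D_{s^*}=\ell^2(\D_{s^*}),\qquad Y_s'\defeq X\A_s=\ell^2(\A_s).
\]
For $s\le t$ we have $Y_s=Y_t\D_{s^*}$ and $Y_s'=Y_t'\D_{s^*}$. Call a family of adjointable operators $T_s$ between such modules, or direct sums of them, \emph{coherent} if $T_s$ is the restriction of $T_t$ for $s\le t$. Coherence is preserved by products, adjoints and continuous functional calculus. A fixed bijection $\N^2\to\N$ gives coherent identifications $Y_s^\infty\cong Y_s$ and $(Y_s')^\infty\cong Y_s'$, where the exponent denotes a countably infinite direct sum.

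With $c^k$ as in Proposition~\ref{prop:Urysohn}, the formulas
\[
(d_{ik})_{i,k}\mapsto\Bigl(\sum_k2^{-k}c_s^kd_{ik}\Bigr)_i,\qquad (a_{ik})_{i,k}\mapsto\Bigl(\sum_k2^{-k}(c_s^k)^*a_{ik}\Bigr)_i
\]
define coherent families $R_s\colon Y_s\to Y_s'$ and $R_s'\colon Y_s'\to Y_s$. They are adjointable because the sections are continuous, and they have dense range. Following \cite{MP}, define
\[
T_s\colon Y_s^\infty\to Y_s'\oplus Y_s^\infty,\qquad (x_k)_k\mapsto\Bigl(\sum_k2^{-k}R_sx_k,\ (4^{-k}x_k)_k\Bigr).
\]
The range of $T_s^*$ contains all finitely supported sequences. Placing $2^kx$ in the $k$-th entry and letting $k\to\infty$ shows that $(R_sx,0)$ is in the closure of the range of $T_s$. It follows that $T_s$ has dense range too. Hence $|T_s|x\mapsto T_sx$ extends to a unitary \cite[Proposition~3.8]{Lance}, and these unitaries are coherent.

So $Y_s\cong Y_s'\oplus Y_s$ coherently. Using $R_s'$ instead gives $Y_s'\cong Y_s\oplus Y_s'$ coherently. We obtain coherent unitaries $v_s\colon Y_s\to Y_s'$. The operator $v_1$ is a unitary on $X$, so it also acts unitarily on each $X\A_s$. The family $u_s\defeq v_1^*v_s$ is still coherent. For $e\in E$ we have $u_e=1_e$, since $v_e$ is a restriction of $v_1$. Thus $u$ is a coherent implementing family for $\A^X=\A\otimes\K$.
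\end{proof}

\section{Removing the twist}

We turn to untwisted actions. In this section $\A$ is separable and has a fixed closed kernel.

Let $P\in\Prim(B)$ and let $\pi$ be an irreducible representation with kernel $P$, extended normally to $B''$. On the Boolean algebra generated by the closed projections, $\pi$ takes the values $0$ and $1$, and these values depend only on $P$. By \eqref{eq:basic},
\[
S_P\defeq\{s\in S:\pi(z_s)=1\}
\]
is an inverse subsemigroup of $S$. Its idempotents are the $e\in E$ with $\A_e\not\sbe P$. The \emph{kernel group} $N_P$ is the maximal group image of $S_P$, obtained by identifying $s$ and $t$ when $se=te$ for some idempotent $e\in S_P$.

Since $n_s\in\A_s''$ commutes with $Z$, we have $\theta_s(z)z_s=zz_s$ for all $z\in Z$. So the elements of $S_P$ fix $P$, and $N_P$ is a subgroup of the isotropy group at $P$ of the groupoid of germs $\Prim(B)\rtimes S$.

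\begin{theorem}\label{theo:untwist}
Let $\A$ be a separable saturated Fell bundle with a closed kernel whose kernel groups are all amenable. Then $\A\otimes\K$ is isomorphic to the bundle of an untwisted action of $S$ on $B\otimes\K$.
\end{theorem}

Let $V\sbe M$ be the convex cone of finite sums $\sum_k\xi_k^*\xi_k$ with $\xi_k\in M$. By Lemma~\ref{lem:Phi}, each $\Delta\in V$ gives a $B''$-valued semi-inner product $\Phi(\xi^*\Delta\eta)$ on $M$, which is equivariant under right multiplication. We shall find a limit of such forms that is $B$-valued on $M_0$.

Call $\Delta\in V$ \emph{approximable} if the following holds. For every $\eps>0$ and all $a_1,b_1,\dots,a_m,b_m\in M_0$, the tuple $(\Phi(a_j^*\Delta b_j))_j$ lies in the weak$^*$ closure of the set $G(m,\eps)\sbe B^m$ formed with the maps $\ell_j(\Delta')\defeq\Phi(a_j^*\Delta'b_j)$ on $V$.

\begin{lemma}\label{lem:one}
If all kernel groups are amenable, then $1\in\A_1''$ is approximable.
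\end{lemma}
\begin{proof}
By linearity we may assume that $a_j\in\A_{s_j}$ and $b_j\in\A_{s_j'}$ are contractions. Put $g_j\defeq s_j's_j^*$ and fix $0<\eps<1$.

\emph{Step 1: a partition.} We claim that there are countably many orthogonal projections $y_i\in Z$ with sum $1$, nonempty finite sets $T_i\sbe S$, idempotents $e_i$, and sets $J_i\sbe\{1,\dots,m\}$ such that:
\begin{enumerate}[(a)]
\item $y_i\le1_{e_i}$, and $y_i\le z_t$ and $e_i\le t^*t$ for all $t\in T_i$;
\item $y_iz_{g_j}=0$ for $j\notin J_i$;
\item for each $j\in J_i$ there is an injection $\varphi$ into $T_i$, defined on a subset of $T_i$ with at least $(1-\eps)|T_i|$ elements, such that $tg_je_i=\varphi(t)e_i$.
\end{enumerate}
Given $P\in\Prim(B)$, put $J=\{j:g_j\in S_P\}$. Choose a right F\o lner set in $N_P$ for the images of these $g_j$, and lift it bijectively to $T\sbe S_P$. A small enough idempotent $e\in S_P$ satisfies $e\le t^*t$ for $t\in T$, as well as the finitely many equations in (c). The projection
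\[
1_e\prod_{t\in T}z_t\prod_{j\notin J}(1-z_{g_j})
\]
takes the value $1$ at $P$. Since $S$ is countable, only countably many projections arise in this way.

Their supremum is $1$. Indeed, a cyclic representation of the separable algebra $B$ is a direct integral of irreducible ones. The support of an ideal is the strong limit of a sequential approximate unit, so it decomposes accordingly, and so do Boolean combinations of such supports. Making the projections disjoint proves the claim.

\emph{Step 2: weights.} For $t\in T_i$ and $s\in S$ put
\[
w_{i,t}^s\defeq\Bigl(|T_i|\sum_{t'\in T_i}[ts,t's]\Bigr)^{-1/2}\in Z,
\]
with the convention $0^{-1/2}=0$. Since $\theta_{s^*}([t,t'])=[ts,t's]$, we have $w^1_{i,t}a=aw^s_{i,t}$ for $a\in\A_s$. Put
\[
h_{ij}\defeq\sum_{t,t'\in T_i}w^{s_j}_{i,t}\,w^{s_j'}_{i,t'}\,[ts_j,t's_j'],\qquad f_{ij}\defeq s_j^*e_is_j.
\]
We claim that
\begin{equation}\label{eq:Folner}
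\|(1-h_{ij})1_{f_{ij}}\|\le\eps\qquad(j\in J_i).
\end{equation}
Drop the indices $i$ and $j$. By (c), $ts'f=tges=\varphi(t)es=\varphi(t)sf$. By (a), $f\le(\varphi(t)s)^*\varphi(t)s$. Hence $1_f\le[\varphi(t)s,ts']$ for all $t$ in the domain of $\varphi$.

Let $\chi$ be a character of $Z$ with $\chi(1_f)=1$. The condition $\chi([r,r'])=1$ is an equivalence relation on $\{r\in S:\chi([r,r])=1\}$. For a class $K$, let $\mu(K)$ and $\mu'(K)$ be the proportions of $t\in T$ with $ts\in K$ and with $ts'\in K$, respectively. Then $\chi(h)=\sum_K\sqrt{\mu(K)\mu'(K)}$. This is at most $1$ by the Cauchy--Schwarz inequality. It is at least $\sum_K\min\{\mu(K),\mu'(K)\}\ge1-\eps$, because $\varphi(t)s$ and $ts'$ lie in the same class. This proves \eqref{eq:Folner}.

\emph{Step 3: approximation.} Fix $k$ and let $i$ run from $1$ to $k$. Put
\[
y_{ij}\defeq\theta_{s_j^*}(y_iz_{g_j}),\qquad \kappa_{ij}\defeq\Phi(a_j^*y_ib_j)=y_{ij}\Phi(a_j^*b_j).
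\]
The last equality holds because $\Phi(a_j^*b_j)$ is supported in $[s_j,s_j']=\theta_{s_j^*}(z_{g_j})$. For fixed $j$ the projections $y_{ij}\le1_{f_{ij}}$ are orthogonal, and they vanish when $j\notin J_i$. By Kaplansky's theorem we can choose the following $^*$-strongly convergent nets:
\begin{itemize}
\item contractions $v^\lambda_{i,t}\in\A_t$ tending to $n_ty_i$, for $t\in T_i$;
\item contractions $c_j^\lambda\in B$ tending to $\Phi(a_j^*b_j)$;
\item elements $d_{ij}^\lambda\in\A_{f_{ij}}$ tending to $y_{ij}$, equal to zero if $j\notin J_i$, with $\sum_i(d_{ij}^\lambda)^*d_{ij}^\lambda\le1$.
\end{itemize}
Define
\[
m^\lambda_{i,t,t'}\defeq(v^\lambda_{i,t})^*v^\lambda_{i,t'},\qquad \kappa_{ij}^\lambda\defeq(d_{ij}^\lambda)^*c_j^\lambda d_{ij}^\lambda\in B.
\]
Then $\kappa^\lambda_{ij}\to\kappa_{ij}$ weak$^*$. Moreover, using \eqref{eq:Folner} and the centrality of $h_{ij}$ for the second statement,
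\begin{equation}\label{eq:convex}
\Delta^\lambda\defeq\sum_i\sum_{t,t'\in T_i}w^1_{i,t}\,m^\lambda_{i,t,t'}\,w^1_{i,t'}\in V,\qquad \Bigl\|\sum_i\kappa^\lambda_{ij}(1-h_{ij})\Bigr\|\le\eps.
\end{equation}

Fix $i$, $j$ and $t,t'\in T_i$, and put $r=(ts_j)^*t's_j'$. The net $\Phi(a_j^*m^\lambda_{i,t,t'}b_j)$ lies in $Bq_r$. It converges weak$^*$ to $\Phi(a_j^*n_t^*y_in_{t'}b_j)$, which equals $\kappa_{ij}$ by (a) and Lemma~\ref{lem:Phi}(ii). In particular $\kappa_{ij}=\kappa_{ij}q_r$. Hence
\begin{equation}\label{eq:defect2}
\Phi(a_j^*m^\lambda_{i,t,t'}b_j)-\kappa_{ij}^\lambda q_r
\end{equation}
is a weak$^*$ null net in $Bq_r$. By Lemma~\ref{lem:Mazur}, after passing to convex combinations of the data $(m^\lambda,\kappa^\lambda)$, we may assume that all the nets \eqref{eq:defect2} tend to zero in norm. Both statements in \eqref{eq:convex} are preserved.

Multiply \eqref{eq:defect2} by $w^{s_j}_{i,t}w^{s_j'}_{i,t'}z_r$ and sum over $i,t,t'$. This gives
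\[
\Bigl\|\Phi(a_j^*\Delta^\lambda b_j)-\sum_i\kappa_{ij}^\lambda h_{ij}\Bigr\|\to0.
\]
By \eqref{eq:convex}, the tuple $(\sum_i\kappa^\lambda_{ij})_j$ eventually lies in $G(m,2\eps)$. So its limit $\bigl(\Phi(a_j^*(y_1+\dots+y_k)b_j)\bigr)_j$ lies in the weak$^*$ closure of $G(m,2\eps)$. Letting $k\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:untwist}]
Sums of approximable elements are approximable. If $\xi\in M_0$, then $\xi^*\xi$ is approximable: apply Lemma~\ref{lem:one} to $\xi a_j$ and $\xi b_j$, and use $\xi^*V\xi\sbe V$. If $\xi\in M$, approximate its components $^*$-strongly by bounded nets in the fibers. This gives $\xi_\lambda\in M_0$ with $\Phi(a^*\xi_\lambda^*\xi_\lambda b)\to\Phi(a^*\xi^*\xi b)$ weak$^*$ for all $a,b\in M_0$. Hence every element of $V$ is approximable.

Let $b_0\in B$ be strictly positive and let $\delta>0$. Apply Lemma~\ref{lem:iteration} with $v_1=1$ and $\ell_1(\Delta)=\Phi(b_0\Delta b_0)$. For the remaining $\ell_j$ take the maps $\Delta\mapsto\Phi(a^*b_0\Delta b_0b)$, with $a$ and $b$ in countable dense subsets of the fibers. We get $\Delta_k\in V$ for which all these expressions converge in norm to elements of $B$. The limit $x_\delta$ of $\Phi(b_0\Delta_kb_0)$ satisfies $\|x_\delta-b_0^2\|\le\delta$.

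The Cauchy--Schwarz inequality and Lemma~\ref{lem:Phi}(i) give
\[
\|\Phi(a^*b_0\Delta_kb_0b)\|\le\|a\|\,\|b\|\,\|\Phi(b_0\Delta_kb_0)\|\qquad(a\in\A_s,\ b\in\A_t).
\]
Therefore the norm limit
\[
\langle\xi,\eta\rangle\defeq\lim_k\Phi(\xi^*b_0\Delta_kb_0\eta)
\]
exists and lies in $B$ for all $\xi,\eta\in M_0$. It is a semi-inner product on $M_0$. It is compatible with the inclusions of fibers, and $\langle\xi a,\eta b\rangle=a^*\langle\xi,\eta\rangle b$ for $a,b\in\A_s$. So the Hausdorff completion of $M_0$ is a separable equivariant module $X_\delta$, on which $\A$ acts by right multiplication.

Since $\langle b,b'\rangle=b^*x_\delta b'$ for $b,b'\in B$, the ideal generated by the inner products of $X_\delta$ contains $x_\delta$. The corresponding ideal for $X\defeq\bigoplus_kX_{1/k}$ thus contains $b_0^2$, and $X$ is full. For a full, countably generated Hilbert module $X$ over a $\sigma$-unital algebra $B$ one has $X^\infty\cong\ell^2(B)$ \cite{MP}. So $\ell^2(B)$ can be made equivariant, and Lemma~\ref{lem:equivariant} applies.
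\end{proof}

Combining this with Theorem~\ref{theo:Sieben}, we obtain:

\begin{corollary}\label{cor:untwist}
Let $\A$ be a separable saturated Fell bundle such that $\Prim(B)\rtimes S$ has amenable isotropy groups. Then the following are equivalent:
\begin{enumerate}[(a)]
\item $\A$ is Morita equivalent to an untwisted action;
\item $\A$ is Morita equivalent to one of Sieben's twisted actions;
\item $\A$ has a closed kernel.
\end{enumerate}
\end{corollary}

\begin{remark}
Suppose that $\A$ comes from a separable saturated Fell bundle over an \'etale groupoid $\G$, with $S$ a countable inverse semigroup of bisections that is a basis for the topology. If $P$ lies over $x\in\G^{(0)}$, two bisections have the same germ at $P$ exactly when they contain the same arrow with source $x$. So the isotropy group at $P$ embeds in that of $\G$ at $x$. Corollary~\ref{cor:untwist} thus applies whenever $\G$ has amenable isotropy groups, whether or not $\G$ is Hausdorff.
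\end{remark}

\section{Limits of the stabilization trick}

We close with two constructions. The first shows that amenability cannot be omitted from Theorem~\ref{theo:untwist} or Corollary~\ref{cor:untwist}.

\begin{theorem}\label{theo:T}
There is a twisted action in Sieben's sense of a countable inverse semigroup on $C[-1,1]$ that is not Morita equivalent to an untwisted action.
\end{theorem}
\begin{proof}
Let $\Lambda$ be a countable group with property (T) and an infinite cyclic central subgroup. For instance, take the inverse image of $\mathrm{Sp}_4(\mathbb Z)$ in the universal cover of $\mathrm{Sp}_4(\mathbb R)$ \cite[Section~1.7]{BHV}. Let $\Gamma$ be the quotient by that subgroup. Write $\Lambda=\Gamma\times\mathbb Z$ with product
\[
(g,k)(h,l)=(gh,\,k+l+\sigma(g,h))
\]
for a normalized cocycle $\sigma$. Let $S=\Gamma\cup\{0\}$, where $0$ is a zero element, and let $B=C[-1,1]$. Put $\D_g=B$ for $g\in\Gamma$ and $\D_0=C_0[-1,0)$. Let every $\beta_s$ be the identity, and put
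\[
\omega(g,h)(x)\defeq\exp\bigl(i\max\{x,0\}\,\sigma(g,h)\bigr),\qquad\omega(s,0)=\omega(0,s)\defeq1.
\]
Each $\omega(g,h)$ restricts to $1$ on $\D_0$, so the cocycle identity holds on all of $S$. This is a twisted action in Sieben's sense. In the associated bundle the unitaries $\delta_g\in\A_g$ commute with $B$ and satisfy $\delta_g\delta_h=\omega(g,h)\delta_{gh}$. The inclusion $\A_0\sbe\A_g$ sends $b\delta_0$ to $b\delta_g$.

Suppose that the bundle is Morita equivalent to an untwisted action. By Lemma~\ref{lem:equivariant} there is a full equivariant module $X$, which we view as a continuous field of Hilbert spaces $X_x$ over $[-1,1]$. The maps $U_g\xi\defeq\xi\cdot\delta_g$ are $B$-linear unitaries, and they restrict to the identity on $X\D_0$. For $x>0$, the formula
\[
\pi_x(g,k)\defeq(e^{ikx}U_g(x))^{-1}
\]
defines a unitary representation of $\Lambda$ on $X_x$.

By fullness there is $\xi\in X$ with $\|\xi(0)\|=1$. The function $x\mapsto\|(U_g\xi-\xi)(x)\|$ is continuous and vanishes for $x<0$. Hence $\|\pi_x(\gamma)\xi(x)-\xi(x)\|\to0$ as $x\downarrow0$, for every $\gamma\in\Lambda$. By property (T), $\pi_x$ has a nonzero invariant vector for all small $x>0$. This is impossible, since $\pi_x(1,1)$ is the scalar $e^{-ix}\ne1$.
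\end{proof}

Recall that $S$ is \emph{$E$-unitary} if every element that lies above an idempotent is idempotent. In the next theorem, (c)$\Rightarrow$(a) is the familiar argument with the regular module \cite{Kumjian,IKSW}. The proof of (b)$\Rightarrow$(c) exploits an essential ideal, in the spirit of the counterexamples of \cite{BM}.

\begin{theorem}\label{theo:Eunitary}
For an inverse semigroup $S$ the following are equivalent:
\begin{enumerate}[(a)]
\item every saturated Fell bundle over $S$ is Morita equivalent to an untwisted action;
\item every saturated Fell bundle over $S$ is Morita equivalent to one of Sieben's twisted actions;
\item $S$ is $E$-unitary.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b). Assume (c). If $s\notin E$, then neither $es$ nor $tst^*$ is idempotent, for any $e\in E$ and $t\in S$. So we get a closed kernel by putting $n_s=1_s$ and $q_s=1$ for $s\in E$, and $n_s=q_s=0$ otherwise. Its map $\Phi$ sends $M_0$ into $B$. By Lemma~\ref{lem:Phi}, the Hausdorff completion of $M_0$ for $\langle\xi,\eta\rangle=\Phi(\xi^*\eta)$ is a full equivariant module. Now (a) follows from Lemma~\ref{lem:equivariant}.

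Suppose that (c) fails, and choose $e\le s$ with $e\in E$ and $s\notin E$. Let $\lambda$ be the left regular representation of $S$ on $\ell^2(S)$. Thus $\lambda_t\delta_r=\delta_{tr}$ if $t^*tr=r$, and $\lambda_t\delta_r=0$ otherwise. Let $D$ be the algebra of diagonal operators generated by $\lambda(E)$, and let $K$ be the algebra of compact operators on $\ell^2(S)\otimes\ell^2(\N)$. The closed spaces
\[
\A_t\defeq(\lambda_tD\otimes1)+K
\]
form a saturated Fell bundle. Moreover $K\sbe\A_e$ is an essential ideal of $B$.

Suppose that $\A$ has a closed kernel. Then $1_en_s=n_{es}=1_e$, so $q_s\ge1_e$. Since $K$ is essential, $q_s=1$. For $a\defeq\lambda_s\otimes1\in\A_s$, axiom (iv) then gives $b\defeq n_s^*a\in B$. For $k\in K$ we have $ak\in\A_{se}=\A_e$, and hence $bk=n_s^*1_eak=ak$. So $a=b$ as operators on $\ell^2(S)\otimes\ell^2(\N)$, which forces $\lambda_s\in D$. But $\lambda_s\delta_{s^*s}=\delta_s\ne\delta_{s^*s}$, so $\lambda_s$ is not diagonal. Hence $\A$ has no closed kernel, and (b) fails by Proposition~\ref{prop:necessary}.
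\end{proof}

\end{document}
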